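\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\rot}{\operatorname{rot}}

\begin{document}
\title{Cuts, matchings and the braid index of special alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove (Theorem \ref{cuts}) that the braid index of a special alternating link exceeds the largest number of disjoint cuts in its Seifert graph. As an application, we bound the error in the Murasugi-Przytycki formula for every such link. If the Seifert graph has girth $g\geq 4$, the conjectured reduction in the number of Seifert circles is optimal up to a factor $g/(g-2)\leq 2$. We also prove the formula exactly for two infinite classes, one of which contains a link for every triangulation of the sphere.
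\end{abstract}

\section{Introduction.}

Most known computations of the braid index $b(L)$ of an oriented link $L$ rest on the following result of \cite{Mo}, \cite{FW}.

\medskip
\textbf{The Morton-Franks-Williams (MFW) inequality.} \ {\it If the HOMFLYPT polynomial $P_L(v,z)$ has extreme degrees $d_-\leq d_+$ in $v$, then $b(L)\geq \frac12(d_+-d_-)+1$.}
\medskip

Kawamuro \cite{Kaw} found a mechanism that makes this inequality strict, with arbitrarily large deficit on prime links. Equality holds for $2$-bridge links and fibred alternating links \cite{Mu}, but it fails already for some alternating links \cite{MP}. For the alternating case Murasugi and Przytycki proposed a formula that does not involve the polynomial.

Let $D$ be a connected reduced alternating diagram of $L$. Its Seifert graph $G$ has a vertex for each of the $s$ Seifert circles and an edge for each crossing. The \emph{index} $\ind(G)$ is the largest size of a set of edges containing fewer than half of the edges of every cycle. Two parallel edges count as a cycle throughout. (This is the cycle index of \cite{MP}, which equals their index for bipartite graphs \cite{Tr}.) Rerouting strands of $D$ gives
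\begin{equation}\label{upper}
b(L)\leq s-\ind(G).
\end{equation}
This bound is due to \cite{MP}. A gap in its proof was found by Stoimenow \cite{St1} and has since been closed, see \cite[Section 7]{St2}.

\medskip
\textbf{The Murasugi-Przytycki conjecture.} \ {\it Equality holds in $(\ref{upper})$.}
\medskip

The conjecture is known when every edge of $G$ has a parallel edge \cite{DHL}, for alternating Montesinos links \cite{DEHL}, and for alternating knots of genus at most four \cite{St2}. These proofs show that the MFW inequality is sharp.

We give a lower bound of a different kind for \emph{special} alternating links, those with an alternating diagram whose crossings all have the same sign. Theorem \ref{cuts} says that $b(L)$ exceeds the number of cuts in any disjoint family of cuts of $G$. Theorem \ref{three} gains one more strand over a colour class when $G$ is $3$-connected. We deduce in Theorem \ref{error} that the error in (\ref{upper}) is less than the largest number of disjoint cycles in $G$, and that for girth $g\geq4$
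$$
\ind(G)\ \leq\ s-b(L)\ \leq\ \frac{g}{g-2}\,\ind(G)-1 .
$$
Theorems \ref{exact} and \ref{poly} prove the conjecture for two infinite classes. We do not settle the conjecture in general, even for special alternating links, and our method gives nothing for non-special ones.

The main idea is that a closed $n$-braid representing $L$ produces a spine of the Seifert surface with at most $n$ vertices. This spine need not resemble $G$, and its cycles may be knotted. But the surface differs from its mirror image only by full twists in the bands, and this forces every cycle of the spine to be long compared with its homology class. Taking the spine apart then shows that it has many vertices.

\section{One reason for a large braid index.}

In this section we prove the two lower bounds, Theorems \ref{cuts} and \ref{three}.

From now on $D$ is a connected reduced special alternating diagram of $L$ with at least one crossing. Then $G$ is a connected plane bipartite graph without bridges. The Seifert surface $F$ of $D$ consists of disjoint discs in the projection sphere, one for each vertex, joined by half-twisted bands, one for each edge. Mirroring does not change the braid index, so we assume that all crossings are negative. The two sides of a band are oppositely oriented, so every band then has a right-handed half twist.

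Orient the edges of $G$ and identify $H_1(F)=H_1(G)$ with the group of integer flows $z=(z_e)$ on $G$. Put $\|z\|=\sum_e|z_e|$. We write $|C|$ for the length of a cycle $C$ in a graph.

\begin{definition}
A \emph{cut} of $G$ is the set of edges joining a nonempty proper set of vertices to its complement. Let $\mu(G)$ be the largest number of pairwise disjoint cuts.
\end{definition}

\begin{theorem}\label{cuts}
We have $b(L)\geq \mu(G)+1$.
\end{theorem}

The proof uses three lemmas. For a simple closed curve $C$ in the interior of $F$, let $\fr(C)$ be the framing that $F$ induces on it. If $F$ is placed in the standard contact sphere so that $C$ is Legendrian, let $\tw(C)=\tb(C)-\fr(C)$ be the twisting of the contact planes along $C$ relative to $F$.

\begin{lemma}\label{twist}
However $F$ is isotoped in $S^3$, a Legendrian simple closed curve $C\subset F$ with homology class $z$ satisfies
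$$\tw(C)\leq -\tfrac12\|z\|-1 .$$
\end{lemma}

\textbf{Proof of Lemma \ref{twist}.}
We use the concordance homomorphism $\tau$ and the following result \cite[Theorem 1.1]{OS}. If $X$ is a smooth compact $4$-manifold with $\partial X=S^3$ and $b_1=b_2^+=0$, and a knot $K$ bounds a surface $\Sigma\subset X$, then
$$2\tau(K)+\big|[\Sigma]\big|+[\Sigma]\cdot[\Sigma]\leq 2g(\Sigma).$$
Here $|\cdot|$ is the $\ell^1$-norm in a diagonal basis.

Suppose that $K'$ is obtained from $K$ by a right-handed full twist along an unknot having linking number $k$ with $K$. Attach a $(-1)$-framed handle to $B^4$ along this unknot. A slice disc for $K\#(-K)$ becomes a disc bounded by $K'\#(-K)$, in $\pm k$ times the generator of $H_2$. Hence
\begin{equation}\label{tau}
2\tau(K')-2\tau(K)\leq k^2-|k| .
\end{equation}
The same twist increases any framing by $k^2$.

Let $(\overline F,\overline C)$ be the reflection of $(F,C)$ in the projection sphere, with $F$ in its original position. The reflection fixes the discs pointwise and makes every half twist left-handed. So a right-handed full twist along a meridian of each band carries the pair $(\overline F,\overline C)$ back to $(F,C)$. The meridian of the band $e$ has linking number $\pm z_e$ with the curve. Since $\fr(\overline C)=-\fr(C)$ and $\tau(\overline C)=-\tau(C)$, applying (\ref{tau}) once for each band gives
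$$2\fr(C)=\sum_e z_e^2,\qquad 4\tau(C)\leq\sum_e z_e^2-\|z\| .$$
Plamenevskaya's inequality $\tb(C)\leq 2\tau(C)-1$ \cite{Pl} now yields $\tb(C)\leq \fr(C)-\frac12\|z\|-1$.
\hfill $\Box$

\medskip
The next lemma uses convex surfaces. The idea of testing the dividing set of a Seifert surface against curves on that surface goes back to Kanda \cite{Kan}. For surfaces on which the Bennequin inequality is sharp, compare \cite{FLL}, \cite{IS}.

\begin{lemma}\label{spine}
There are a connected graph $H$ with at most $b(L)$ vertices and an isomorphism $H_1(H)\cong H_1(G)$ such that every cycle $C$ of $H$, with class $z$, satisfies
\begin{equation}\label{long}
|C|\geq \tfrac12\|z\|+1 .
\end{equation}
\end{lemma}

\textbf{Proof of Lemma \ref{spine}.}
Take a closed braid representing $L$ with $n=b(L)$ strands and exponent sum $w$. It is a transverse link of self-linking number $w-n$. Choose a Legendrian approximation $\Lambda$, so that $\tb(\Lambda)-\rot(\Lambda)=w-n$, and place $F$ with $\partial F=\Lambda$. After negative stabilizations, which preserve this equality, every component of $\Lambda$ has negative twisting relative to $F$.

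We use the following standard facts \cite[Section 3]{Ho}, \cite{Kan}. The surface $F$ can be made convex. Its dividing set $\Gamma$ meets every component of $\partial F$ and splits $F$ into subsurfaces $R_+$ and $R_-$. If $\Gamma$ has $a$ arcs, then
$$\tb(\Lambda)=-a,\qquad \rot(\Lambda)=\chi(R_+)-\chi(R_-).$$
Finally, let $C$ be a simple closed curve transverse to $\Gamma$ such that every component of $F\setminus C$ meets $\Gamma$. By the Legendrian realization principle, an isotopy of $F$ makes $C$ Legendrian with $\tw(C)=-\frac12|C\cap\Gamma|$. For every such curve, with class $z$, Lemma \ref{twist} gives
\begin{equation}\label{cross}
|C\cap \Gamma|\geq \|z\|+2>0 .
\end{equation}

It follows that $\Gamma$ has no closed component. Otherwise a parallel copy of that component, pushed to a side that contains part of $\partial F$, would contradict (\ref{cross}). It also follows that every component of $R_\pm$ is a disc. Indeed, each of its boundary circles contains an arc of $\Gamma$. If it had positive genus, a non-separating curve in it would contradict (\ref{cross}). If it had two or more boundary circles, a curve parallel to one of them would do so.

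Let $p=\chi(R_+)$ be the number of positive discs. Since $\chi(F)=\chi(R_+)+\chi(R_-)-a$, we have $w-n=\chi(F)-2p$. The Bennequin inequality \cite{Be} for the mirror braid says $-w-n\leq-\chi(F)$. Adding the two gives $p\leq n$.

The graph $H'\subset F$ dual to $\Gamma$ is a deformation retract of $F$. It is bipartite, with positive and negative vertices. Contract one edge at each negative vertex and call the result $H$. The contracted edges form a forest, so $H$ has $p$ vertices and $H_1(H)=H_1(F)$.

A cycle $C$ of $H$ lifts to a cycle $C'$ of $H'$. Each negative vertex of $C'$ is the negative end of an uncontracted edge of $C'$, so there are at most $|C|$ of them. Thus $C'$ is a simple closed curve with $0<|C'\cap\Gamma|\leq 2|C|$, and (\ref{cross}) gives (\ref{long}).
\hfill $\Box$

\medskip
The last lemma concerns graphs only. Its proof is an ear decomposition run backwards, in the spirit of Frank \cite{Fr}.

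\begin{lemma}\label{ears}
Let $J$ be a nonempty graph and let $\varphi_1,\dots,\varphi_k\colon H_1(J)\to\mathbb Z$ be nonzero homomorphisms, not necessarily distinct. If
$$\sum_{i}|\varphi_i(C)|<|C|$$
for every cycle $C$ of $J$, then $J$ has at least $k+1$ vertices.
\end{lemma}

\textbf{Proof of Lemma \ref{ears}.}
Let $r(J)=|E(J)|-b_1(J)$, which is the number of vertices minus the number of components. We prove $k\leq r(J)$ by induction on $b_1(J)$. If $b_1(J)=0$ then $k=0$.

An edge that is not a bridge defines a surjection $H_1(J)\to\mathbb Z$, the flow through that edge. Put two such edges in the same \emph{class} if their surjections agree up to sign. Every cycle is a union of classes. For a class $S$, let $k(S)$ count the $\varphi_i$ that are multiples of its surjection. Each $\varphi_i$ is counted for at most one class. For any cycle $C$ we therefore have
$$\sum_{S\subset C}k(S)\ \leq\ \sum_i|\varphi_i(C)|\ <\ \sum_{S\subset C}|S| .$$
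So some class $S$ has $k(S)\leq |S|-1$.

Delete the edges of $S$ to get $J'$. Then $H_1(J')$ is the kernel of the surjection of $S$. Hence $b_1(J')=b_1(J)-1$ and $r(J')=r(J)-(|S|-1)$. Exactly $k(S)$ of the $\varphi_i$ vanish on $H_1(J')$. By induction $k-k(S)\leq r(J')$, and so $k\leq r(J)$.
\hfill $\Box$

\medskip
\textbf{Proof of Theorem \ref{cuts}.}
Take disjoint cuts $K_1,\dots,K_\mu$ and an edge $e_i\in K_i$ for each $i$. Put $\varphi_i(z)=z_{e_i}$. These homomorphisms are nonzero because $G$ has no bridge. The net flow across a cut is zero, so $|z_{e_i}|\leq\frac12\sum_{e\in K_i}|z_e|$. Summing over $i$,
$$\sum_i|\varphi_i(z)|\leq\tfrac12\|z\| .$$
By (\ref{long}), Lemma \ref{ears} applies to the graph $H$ of Lemma \ref{spine}. Hence $H$ has at least $\mu+1$ vertices, and $b(L)\geq\mu+1$.
\hfill $\Box$

\begin{remark}
{\rm The edges at a vertex form a cut. So $b(L)$ exceeds the size of every independent set of $G$, and in particular the size of the \emph{larger} colour class. For comparison, the coefficient of the top power of $z$ in $P_L$ is given by the interior polynomial of $G$ \cite{KP}. By the degree bound in \cite{Kal}, the estimate for $b(L)$ that it provides is at most the size of the \emph{smaller} colour class.}
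\end{remark}

\begin{theorem}\label{three}
If $G$ is simple and $3$-connected, then $b(L)\geq|B|+2$ for each colour class $B$ of $G$.
\end{theorem}

\textbf{Proof of Theorem \ref{three}.}
Let $H$ be as in Lemma \ref{spine} and write $Z=H_1(H)=H_1(G)$. A nonzero flow on $G$ has norm at least $4$, so $H$ is simple by (\ref{long}).

Say that $v\in B$ is \emph{visible} in a subgraph $J\subset H$ if some class in $H_1(J)\subset Z$ is nonzero on an edge of $G$ at $v$. Choose such an edge for each visible vertex and argue as for Theorem \ref{cuts}, with $J$ in place of $H$. This shows:
\begin{equation}\label{vis}
\text{at most $|V(J)|-1$ vertices are visible in a nonempty subgraph $J$.}
\end{equation}

Suppose that the theorem fails. Since all of $B$ is visible in $H$, the graph $H$ has exactly $|B|+1$ vertices. By (\ref{vis}), for every vertex $x$ of $H$ we can choose $v(x)\in B$ that is not visible in $H-x$. Call a pair of distinct vertices $\{x,y\}$ \emph{bad} if some vertex of $B$ is visible in neither $H-x$ nor $H-y$. By the pigeonhole principle there is a bad pair.

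\textbf{Step 1.} A \emph{branch} of a pair $\{x,y\}$ is the edge $xy$, if there is one, or a component of $H-x-y$ adjacent to both $x$ and $y$. We show that a bad pair has at least three branches, and hence at least two that are components.

Let there be $t$ branches. For a flow on $H$, record the net amount that passes from $x$ into each branch. These $t$ numbers add up to zero. If they all vanish, the flow is a sum of flows each supported on the edges that meet one component of $H-x-y$. Since that component is connected, each of these is the sum of a flow avoiding $x$ and a flow avoiding $y$. So $H_1(H-x)+H_1(H-y)$ has corank at most $t-1$ in $Z$.

For a bad pair this subgroup lies in $H_1(G-v)$ for some $v\in B$. As $G$ is $3$-connected, $H_1(G-v)$ has corank $\deg v-1\geq2$. Thus $t\geq3$.

\textbf{Step 2.} Choose a bad pair $\{x,y\}$ and a component branch $Q$ of it so that the number $|Q|$ of vertices is least possible. We show that no pair $\{u,u'\}$ with $u\in Q$ and $u'\in Q\cup\{x,y\}$ is bad.

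A component of $H-u-u'$ adjacent to $u$ either lies in $Q-u$ or contains $x$ or $y$. At most one component is of the second kind, because $x$ and $y$ are joined through a branch other than $Q$. If $\{u,u'\}$ were bad, Step 1 would give it a component branch inside $Q-u$. This contradicts the choice of $Q$.

\textbf{Step 3.} By Step 2, the vertices $v(u)$ for $u\in Q$ are distinct, and each is visible in both $H-x$ and $H-y$. Let $B_1$ be the set of these $|Q|$ vertices. Let $J_x$ and $J_y$ be the subgraphs of $H$ induced on $Q\cup\{x\}$ and $Q\cup\{y\}$.

A cycle of $H-y$ lies in $J_x$ or in $H-Q$, and no vertex of $B_1$ is visible in $H-Q$. So all of $B_1$ is visible in $J_x$. By (\ref{vis}), no other vertex is. The same holds for $J_y$.

Let $E_1$ be the set of edges of $G$ at $B_1$, and $E_2$ the set of edges at $B\setminus B_1$. They partition the edges of $G$. We have shown that the flows in $Z_1=H_1(J_x)+H_1(J_y)$ are supported on $E_1$, and those in $Z_2=H_1(H-Q)$ on $E_2$. Here $Z_1\neq0$ because $B_1$ is nonempty, and $Z_2\neq0$ because $\{x,y\}$ has two branches besides $Q$.

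As in Step 1, $Z_1+Z_2$ contains every flow on $H$ whose net amount from $x$ into $Q$ is zero. So $E_1$ and $E_2$ both contain cycles, and
$$b_1(E_1)+b_1(E_2)\geq b_1(G)-1 .$$
This is a $2$-separation of the cycle matroid of $G$. A simple $3$-connected graph has none \cite[Chapter 8]{Ox}, which is a contradiction.
\hfill $\Box$

\section{The Murasugi-Przytycki conjecture.}

In this section we compare the bounds above with (\ref{upper}). The connection is made through matchings.

\begin{definition}
Let $\nu(G)$ be the size of a maximum matching of $G$, and $\pi(G)$ the largest number of vertex-disjoint cycles. For a matching $M$, a cycle is \emph{$M$-alternating} if every second edge of it lies in $M$. Let $t(M)$ be the largest number of vertex-disjoint $M$-alternating cycles.
\end{definition}

\begin{theorem}\label{error}
We have
\begin{equation}\label{additive}
\ind(G)\ \leq\ s-b(L)\ \leq\ \ind(G)+\pi(G)-1 .
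\end{equation}
If $G$ has girth $g\geq4$, then also
\begin{equation}\label{ratio}
\ind(G)\ \leq\ s-b(L)\ \leq\ \nu(G)-1\ \leq\ \frac{g}{g-2}\,\ind(G)-1 .
\end{equation}
\end{theorem}

The next lemma is Pachter and Kim's theorem on forcing numbers \cite{PK}, restated for the index. We include the short argument.

\begin{lemma}\label{match}
For every matching $M$ of $G$ we have $\ind(G)\geq|M|-t(M)$.
\end{lemma}

\textbf{Proof of Lemma \ref{match}.}
Colour the vertices black and white. Direct the edges of $M$ from white to black and all other edges from black to white. The directed cycles are exactly the $M$-alternating cycles. Two of them that share a vertex share the edge of $M$ at that vertex, so $t(M)$ is also the largest number of edge-disjoint directed cycles.

By the Lucchesi-Younger theorem \cite{LY}, in a planar digraph this number equals the least size of a set of edges meeting all directed cycles. Take such a set and replace each of its edges by the edge of $M$ at its white end. We get a set $X\subset M$ with $|X|\leq t(M)$ that meets every $M$-alternating cycle.

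The matching $M\setminus X$ contains at most half of the edges of any cycle. If it contained exactly half, the cycle would be $M$-alternating and disjoint from $X$. Hence $\ind(G)\geq|M\setminus X|$.
\hfill $\Box$

\medskip
\textbf{Proof of Theorem \ref{error}.}
The left-hand inequalities are (\ref{upper}). By K\H{o}nig's theorem $G$ has an independent set of size $s-\nu(G)$, so $\mu(G)\geq s-\nu(G)$. For a maximum matching $M$, Theorem \ref{cuts} and Lemma \ref{match} give
\begin{equation}\label{main}
s-b(L)\ \leq\ \nu(G)-1\ \leq\ \ind(G)+t(M)-1 .
\end{equation}
Since $t(M)\leq\pi(G)$, we obtain (\ref{additive}).

An $M$-alternating cycle uses at least $g/2$ edges of $M$, so $t(M)\leq2\nu(G)/g$. Lemma \ref{match} then gives $\ind(G)\geq(1-2/g)\,\nu(G)$, which proves (\ref{ratio}).
\hfill $\Box$

\begin{theorem}\label{exact}
The Murasugi-Przytycki conjecture holds for $L$ in each of the following cases.
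\begin{enumerate}
\item[$(1)$] Some maximum matching $M$ has $t(M)\leq1$. This is so whenever $G$ has no two vertex-disjoint cycles. Then $b(L)=s-\nu(G)+1$.
\item[$(2)$] $G$ is simple and $3$-connected, and some matching $M$ with $t(M)\leq2$ covers a colour class. Then $b(L)=s-\nu(G)+2$.
\end{enumerate}
\end{theorem}

\textbf{Proof of Theorem \ref{exact}.}
Case (1) follows from (\ref{upper}) and (\ref{main}). In case (2), $M$ is a maximum matching and the other colour class has $s-\nu(G)$ vertices. Theorem \ref{three}, Lemma \ref{match} and (\ref{upper}) give
$$b(L)\ \geq\ s-\nu(G)+2\ \geq\ s-\ind(G)\ \geq\ b(L).$$
\hfill $\Box$

\medskip
We finish with explicit examples. Let $P$ be a simple $3$-connected plane graph. Let $G_P$ be the plane bipartite graph that joins each face of $P$ to the vertices on its boundary, and let $L_P$ be the special alternating link with Seifert graph $G_P$. The diagram of $L_P$ has no bigons.

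\begin{theorem}\label{poly}
Suppose that $P$ has $f$ faces, and that its vertices can be listed as $w_1,\dots,w_n$ so that each $w_j$ with $j\geq3$ is the last listed vertex of some face. Then
$$b(L_P)=s-\ind(G_P)=f+2 .$$
In particular, $b(L_P)=2n-2$ for every simplicial triangulation $P$ of the sphere with $n$ vertices.
\end{theorem}

\textbf{Proof of Theorem \ref{poly}.}
The graph $G_P$ is simple, and we check that it is $3$-connected. Delete two of its vertices. Each remaining face of $P$ is still adjacent to a remaining vertex of $P$. Two remaining vertices that are adjacent in $P$ stay connected unless both faces at their edge were deleted. Two faces share at most one edge, and $P$ stays connected after the removal of one edge or of at most two vertices. So what is left of $G_P$ is connected. Theorem \ref{three} now gives $b(L_P)\geq f+2$.

For $j\geq3$, match $w_j$ with a face whose last vertex it is. This is a matching $M$ of size $n-2$. Suppose that an $M$-alternating cycle exists, and let $w_j$ be its first listed vertex. The face matched with $w_j$ has a second neighbour on the cycle, and that neighbour is listed before $w_j$. This is impossible, so $t(M)=0$. By Lemma \ref{match} and (\ref{upper}),
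$$b(L_P)\leq s-\ind(G_P)\leq(n+f)-(n-2)=f+2 .$$

For a triangulation, order the triangles so that each one after the first shares an edge with an earlier one, and list the vertices as they appear. Each triangle after the first brings at most one new vertex, so the hypothesis holds. Finally $f=2n-4$.
\hfill $\Box$

\end{document}
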